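\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\ov}{\overline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\End}{End}
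\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\BiGal}{BiGal}
\DeclareMathOperator{\Inn}{InnbiGal}
\DeclareMathOperator{\BrPic}{BrPic}

\begin{document}

\title{BiGalois objects in the Brauer-Picard group:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Femi\'c, Mej\'ia Casta\~no and Mombelli defined a homomorphism
$\BiGal(H)\to\BrPic(\Rep(H))$ for every finite-dimensional Hopf algebra $H$, and
determined its kernel. We prove their theorem without Morita duality for tensor
categories, Eilenberg-Watts theorems or Hopf modules. Multiplicativity comes from a
single cokernel, and the kernel from a dimension count. We also give a short proof of
their list of exact indecomposable bimodule categories over a Taft algebra.

\bigskip
\noindent{\em Mathematics Subject Classification (2020): 18M05, 16T05.}

\noindent{\em Keywords: biGalois object, bimodule category, Brauer-Picard group.}
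\end{abstract}

\section{Introduction}

Graded extensions of a finite tensor category $\C$ are governed by the group
$\BrPic(\C)$ formed by its invertible exact bimodule categories \cite{ENO}. The product
of this group is defined by a universal property, which makes it hard to exhibit
subgroups explicitly.

For $\C=\Rep(H)$, with $H$ a finite-dimensional Hopf algebra, Femi\'c, Mej\'ia Casta\~no
and Mombelli found such a subgroup. They showed that the modules over an $H$-biGalois
object $A$ form an invertible exact bimodule category ${}_A\M$, and that
$A\mapsto{}_A\M$ gives an exact sequence of groups
$$1\to\Inn(H)\to\BiGal(H)\to\BrPic(\Rep(H)).$$
Here $\Inn(H)$ consists of the objects obtained from $H$ by conjugating its left
coaction by a group-like element. They also characterized the fibres of the map in four
ways \cite[Theorem 4.5, Corollary 4.9]{FMM}. Our goal is a simpler proof of all these
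assertions, which appear below as Theorem \ref{main} and Corollary \ref{seq}.

Two routes to this result are known to us. In \cite{FMM} the product of two bimodule
categories is identified with a category of module functors, then with a category of
Hopf bimodules \cite{M2}, and then with modules over a cotensor product \cite{CCMT}. The
kernel is computed over $\Comod(H)$ and carried back by the Morita invariance of
$\BrPic$. The second route is shorter to state. One takes the Rosenberg-Zelinsky
sequence of $\Comod(H)$, see \cite{Ga}, \cite{GP} and \cite[Theorem 5.4]{Sh}, and
identifies tensor autoequivalences with biGalois objects \cite{U,S1}. One must then
still invoke Morita invariance and recognize the transported bimodule category as
${}_A\M$, as is done in \cite[Proposition 4.2]{FMM} and, through the Drinfeld center, in
\cite{LP}.

We use none of these identifications. The input is the definition of $\boxtimes_\C$ and
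Schauenburg's description of the group $\BiGal(H)$, and the argument has two steps.
First, the ordinary tensor product ${}_A\M\times{}_B\M\to{}_{A\bx B}\M$ is a balanced
functor whose constraints are all identities. We check its universal property directly,
and the check reduces to the exactness of
\begin{equation}\label{basic}
W\ot W\xrightarrow{\;e\ot1-1\ot e\;}W\xrightarrow{\;e\;}\ku\to0
\end{equation}
for a nonzero linear form $e$ on a vector space $W$. Second, a bimodule equivalence
$\Rep(H)\to{}_A\M$ must send $\ku$ to a one-dimensional module. Its right module
constraint is then a monoidal automorphism of the forgetful functor, and this is the
group-like element we are looking for.

The first step is modelled on the classical proof that a surjective pairing in a Morita
context is bijective. For categorical statements of this kind see
\cite[Theorem 6.1]{ENO} and \cite{FGJS}. Presentations of objects of a relative tensor
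product by coequalizers are used in \cite{DSS}, and treating all biGalois objects as
parts of one structure is the point of view of \cite{Bi}. The second step starts by
evaluating at the unit object, as in \cite[Lemma 6.1]{Ga}. What we contribute is the
direct argument. The statements are those of \cite{FMM}.

The other principal result of \cite{FMM} is a list of the exact indecomposable bimodule
categories over a Taft algebra. Its proof goes through cocycle twists, homogeneous
coideal subalgebras and liftings, following \cite{M1}. We start from the same general
theorem of \cite{AM}, and replace those three stages by a comparison of the kernels of
two commuting nilpotent operators. For a single Taft algebra, related arguments appear
in \cite{MS} and \cite[Theorem 4.10]{EO}.

The paper is organized as follows. Section 2 fixes the definitions. Section 3 computes
the tensor product. Section 4 determines the kernel and completes the proof of the main
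theorem. Section 5, on which nothing earlier depends, treats the Taft algebras.

\section{Preliminaries and notation}

As in \cite{FMM}, the field $\ku$ is algebraically closed of characteristic zero,
although we use this only in Section 5. Categories and functors are $\ku$-linear, and
all modules, comodules and comodule algebras are finite-dimensional. We fix a
finite-dimensional Hopf algebra $H$ with antipode $S$ and group of group-like elements
$G(H)$, and we put $\C=\Rep(H)$. The category of left $A$-modules is ${}_A\M$.

In Sections 2--4, \emph{juxtaposition denotes the tensor product} of modules, of
comodules and of their morphisms, and $\circ$ denotes composition. The associativity and
unit constraints of vector spaces are suppressed.

\subsection{Bicomodule algebras and biGalois objects}\label{bigal}

We write the coactions of an $H$-bicomodule algebra as $a\mapsto a_{(-1)}\ot a_{(0)}$
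and $a\mapsto a_{(0)}\ot a_{(1)}$. Bicomodule algebras form a monoidal category under
the cotensor product $A\bx B\subseteq A\ot B$ over $H$. The unit is $H$, and the
coactions identify $A$ with $H\bx A$ and with $A\bx H$.

A \emph{biGalois object} is a nonzero bicomodule algebra $A$ for which the maps
\begin{align*}
A\ot A&\to H\ot A,& a\ot b&\mapsto a_{(-1)}\ot a_{(0)}b,\\
A\ot A&\to A\ot H,& a\ot b&\mapsto ab_{(0)}\ot b_{(1)}
\end{align*}
are bijective. (Finite dimension is automatic, since the second map shows that the free
left $A$-module $A\ot A$ is finitely generated.) Thus $\dim A=\dim H$. By
\cite[Section 4]{S1}, the isomorphism classes of biGalois objects form a group
$\BiGal(H)$ under $\bx$. The inverse of $A$ is the algebra $\ov A=A^{\op}$ with coactions
\begin{equation}\label{inverse}
a\mapsto S^{-1}(a_{(1)})\ot a_{(0)},\qquad a\mapsto a_{(0)}\ot S^{-1}(a_{(-1)}).
\end{equation}

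If $M\in{}_A\M$ and $N\in{}_B\M$, then $MN$ is a module over $A\bx B$ by restriction
from $A\ot B$. This operation is associative, because $(A\bx B)\bx D$ and
$A\bx(B\bx D)$ are the same subalgebra of $A\ot B\ot D$. Taking one of the two algebras
to be $H$, we see that ${}_A\M$ is a $\C$-bimodule category with identity constraints.
Explicitly, $a$ acts on $XMY$ by $a_{(-1)}\ot a_{(0)}\ot a_{(1)}$, for $X,Y\in\C$. The
category ${}_H\M$ is the regular bimodule category $\C$.

\subsection{The Brauer-Picard group}

We recall the definitions from \cite{ENO,DSS}. Let $\M,\N$ be $\C$-bimodule categories
and let $\E$ be an abelian category. A \emph{balanced functor} $\Phi:\M\times\N\to\E$ is
a bilinear functor, right exact in each variable, with natural isomorphisms
$b_{M,X,N}:\Phi(MX,N)\to\Phi(M,XN)$, $X\in\C$, such that
\begin{equation}\label{bal}
b_{M,XY,N}=b_{M,X,YN}\circ b_{MX,Y,N}.
\end{equation}
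Morphisms of balanced functors are natural transformations that commute with $b$. The
tensor product is a balanced functor $T:\M\times\N\to\M\boxtimes_\C\N$ such that, for
every $\E$, the assignment $\Psi\mapsto\Psi\circ T$ is an equivalence from right exact
functors $\M\boxtimes_\C\N\to\E$ to balanced functors. Its bimodule structure is the one
for which $T$ commutes with the two outer actions, compatibly with the balancing.

Let $X^*$ be the dual space of $X\in\C$, on which $h$ acts by the transpose of
$S^{-1}(h)$. The opposite category $\M^{\op}$ is a bimodule category with
$X\triangleright M\triangleleft Y=Y^*MX^*$. One calls $\M$ \emph{invertible} if
$\M^{\op}\boxtimes_\C\M$ and $\M\boxtimes_\C\M^{\op}$ are equivalent to $\C$ as bimodule
categories. One calls it \emph{exact} if every projective object of
$\Rep(H\ot H^{\cop})$ sends all objects of $\M$ to projective ones, that is, if $HMH$ is
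projective for all $M$. The equivalence classes of invertible exact bimodule categories
form the group $\BrPic(\C)$.

For a biGalois object $A$, linear duality is an equivalence of bimodule categories
\begin{equation}\label{op}
({}_A\M)^{\op}\simeq{}_{\ov A}\M,
\end{equation}
since $a$ acts on $(Y^*MX^*)^*=XM^*Y$ through the coactions \eqref{inverse}. The choice
of duals does not matter. With the other choice, $S$ replaces $S^{-1}$ in
\eqref{inverse}. The resulting biGalois object $A'$ satisfies $\ov{A'}=A$, so it too is
inverse to $A$.

\subsection{Bimodule categories twisted by autoequivalences}

Let $\F$ be a tensor autoequivalence of a tensor category $\D$, with structure maps
$\xi^\F_{X,Y}:\F(X)\F(Y)\to\F(XY)$. We write $\D^\F$ for the regular bimodule category
with its right action changed to $Y\triangleleft X=Y\F(X)$. The next lemma is the
observation behind \cite[Lemma 6.1]{Ga}. In it the constraints of $\N$ are suppressed.

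\begin{lma}\label{unit}
Let $\N$ be a $\D$-bimodule category. Up to isomorphism, the bimodule functors
$\D^\F\to\N$ are the functors $Y\mapsto Y\triangleright V$, with $V\in\N$, equipped with
natural isomorphisms $\eta_X:\F(X)\triangleright V\to V\triangleleft X$ such that
\begin{equation}\label{eta}
\eta_{XY}\circ(\xi^\F_{X,Y}\triangleright1)
=(\eta_X\triangleleft1)\circ(1\triangleright\eta_Y).
\end{equation}
\end{lma}

\begin{proof}
The constraint of a left module functor $\Phi$ identifies it with $-\triangleright V$,
where $V=\Phi(\mathbf 1)$. A right module constraint
$Y\F(X)\triangleright V\to Y\triangleright V\triangleleft X$ is compatible with the left
action exactly when it equals $1_Y\triangleright\eta_X$, where $\eta_X$ is its value at
$Y=\mathbf 1$. Its associativity axiom is then \eqref{eta}, and its unit axiom follows
because $\eta$ is invertible.
\end{proof}

If $\N=\D^\G$, then $\eta_X:\F(X)V\to V\G(X)$, and \eqref{eta} reads
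\begin{equation}\label{pseudo}
\eta_{XY}\circ(\xi^\F_{X,Y}1_V)
=(1_V\xi^\G_{X,Y})\circ(\eta_X1_{\G(Y)})\circ(1_{\F(X)}\eta_Y).
\end{equation}
Such a pair $(\eta,V)$, with $V$ an invertible object, is called a \emph{pseudo-natural
isomorphism} $\F\to\G$.

A biGalois object $A$ defines the tensor autoequivalence $\F_A=A\bx-$ of the category
$\Comod(H)$ of left comodules \cite{U,S1}. Its structure maps are restrictions of
$a\ot x\ot b\ot y\mapsto ab\ot x\ot y$.

\section{The tensor product of two categories of modules}

Let $A,B$ be bicomodule algebras and consider
$$T:{}_A\M\times{}_B\M\to{}_{A\bx B}\M,\qquad T(M,N)=MN.$$
By the associativity noted in Section \ref{bigal}, $T$ is balanced and commutes with the
outer actions, and all its constraints are identities.

\begin{thm}\label{product}
If $B$ is a biGalois object, then $T$ induces an equivalence of bimodule categories
${}_A\M\boxtimes_\C{}_B\M\simeq{}_{A\bx B}\M$.
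\end{thm}

\begin{proof}
We have to prove the universal property of $T$. Fix an isomorphism
$\beta:\ov B\bx B\to H$. The functor $-\bx B$ is an autoequivalence of the category of
bicomodule algebras, so there is an isomorphism $\alpha:B\bx\ov B\to H$ with
$\alpha\bx1_B=1_B\bx\beta$. We identify both cotensor products with $H$ through these
maps. Let $M\in{}_A\M$, $N,V\in{}_B\M$, $U\in{}_{\ov B}\M$ and $Z\in{}_{A\bx B}\M$. Then
$UV$ and $NU$ lie in $\C$, and $ZU$ lies in ${}_A\M$. We have equalities of modules
$$(MN)U=M(NU),\qquad (NU)V=N(UV),\qquad (ZU)V=Z(UV),$$
the first by associativity and the other two by the choice of $\alpha$. So we may omit
parentheses.

Now take $V=B$ and $U=\ku\text{-dual of }(\ov BB)$ tensored with $\ov B$, that is,
$U=Q^\vee\ov B$, where $Q=\ov BB\in\C$ and $h$ acts on the dual space $Q^\vee$ by the
transpose of $S(h)$. As $Q\ne0$, evaluation is a nonzero $H$-linear map
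$$e:UV=Q^\vee Q\to\ku.$$
Nothing else about $U$ and $V$ will be used. For $W=UV$ the sequence \eqref{basic} is
exact in $\C$: if $e(w_0)=1$, then its first map sends $w_0\ot w$ to $w-e(w)w_0$.

Given a balanced functor $(\Phi,b):{}_A\M\times{}_B\M\to\E$, define
$$\widehat\Phi(Z)=\coker\big(d_Z:\Phi(ZUVU,V)\to\Phi(ZU,V)\big),$$
where
$$d_Z=\Phi(1_Z\,e\,1_U,\,1_V)-\Phi(1_{ZU},\,1_V\,e)\circ b_{ZU,VU,V}.$$
The functor $\widehat\Phi:{}_{A\bx B}\M\to\E$ is right exact, being the cokernel of a
morphism of right exact functors, and it depends functorially on $\Phi$. We show that
$\Phi\mapsto\widehat\Phi$ is quasi-inverse to $\Psi\mapsto\Psi\circ T$.

If $\Phi=\Psi\circ T$, then $d_Z=\Psi\big(1_Z(e1_W-1_We)\big)$. By \eqref{basic} and
right exactness, $\Psi(1_Ze)$ induces an isomorphism $\widehat\Phi(Z)\cong\Psi(Z)$,
natural in $Z$ and $\Psi$.

Let $\Phi$ be arbitrary and let $Z=MN$. Naturality of $b$ and \eqref{bal} give
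\begin{align*}
b_{M,NU,V}\circ\Phi(1_{MN}\,e\,1_U,1_V)
 &=\Phi(1_M,1_N\,e\,1_W)\circ b_{M,NUVU,V},\\
b_{M,NU,V}\circ\Phi(1_{MNU},1_V\,e)\circ b_{MNU,VU,V}
 &=\Phi(1_M,1_N1_W\,e)\circ b_{M,NUVU,V}.
\end{align*}
So the isomorphisms $b$ turn $d_{MN}$ into $\Phi\big(1_M,1_N(e1_W-1_We)\big)$. By
\eqref{basic} again, the map
$$p_{M,N}=\Phi(1_M,1_Ne)\circ b_{M,NU,V}:\Phi(MNU,V)\to\Phi(M,N)$$
induces an isomorphism $\widehat\Phi(MN)\cong\Phi(M,N)$, natural in $M$, $N$ and $\Phi$.
It is a morphism of balanced functors, because
$$b_{M,X,N}\circ p_{MX,N}
=\Phi(1_M,1_{XN}e)\circ b_{M,X,NUV}\circ b_{MX,NU,V}=p_{M,XN}.\qedhere$$
\end{proof}

\begin{cor}\label{hom}
For every biGalois object $A$, the bimodule category ${}_A\M$ is exact and invertible.
The map $\phi:\BiGal(H)\to\BrPic(\C)$, $\phi([A])=[{}_A\M]$, is a group homomorphism.
\end{cor}

\begin{proof}
Applying $-\ot_AM$ to the first Galois map gives an isomorphism
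\begin{equation}\label{free}
A\ot M\to HM,\qquad a\ot m\mapsto a_{(-1)}\ot a_{(0)}m,
\end{equation}
whose source is the free $A$-module of rank $\dim M$. Hence $HMH=H(MH)$ is free, and
${}_A\M$ is exact. Invertibility follows from \eqref{op} and Theorem \ref{product}, and
multiplicativity is Theorem \ref{product}.
\end{proof}

\section{BiGalois objects with equivalent bimodule categories}

\begin{defn}[\cite{FMM}]
For a biGalois object $A$ and $g\in G(H)$, let $A^g$ be $A$ with its left coaction
changed to $a\mapsto g^{-1}a_{(-1)}g\ot a_{(0)}$. It is again biGalois, since conjugation
by $g$ is a Hopf automorphism. We write $A\sim B$ if $A^g\cong B$ for some $g\in G(H)$.
The classes of the objects $A\sim H$ form the set $\Inn(H)$.
\end{defn}

An algebra map $\chi:A\to\ku$ defines two algebra maps $A\to H$,
$$l_\chi(a)=a_{(-1)}\chi(a_{(0)}),\qquad r_\chi(a)=\chi(a_{(0)})a_{(1)}.$$
The map $r_\chi$ is right colinear. The map $l_\chi$ is left colinear, and it is
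bijective, being \eqref{free} for the one-dimensional module $\ku_\chi$.

\begin{prop}\label{kernel}
Let $A$ be a biGalois object.
\begin{enumerate}
\item[(a)] For $g\in G(H)$, we have $A^g\cong H$ if and only if
$r_\chi=g^{-1}l_\chi\,g$ for some $\chi$.
\item[(b)] We have ${}_A\M\simeq\C$ as bimodule categories if and only if $A\sim H$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $g^{-1}l_\chi\,g:A^g\to H$ is a left colinear algebra isomorphism. If it
equals $r_\chi$, it is also right colinear. Conversely, given an isomorphism
$f:A^g\to H$, put $\chi=\varepsilon\circ f$. Then $f=r_\chi$ by right colinearity, and
$f=g^{-1}l_\chi\,g$ by left colinearity.

(b) By Lemma \ref{unit}, a bimodule functor $\C\to{}_A\M$ is given by a pair $(\eta,V)$
and sends $X$ to $XV$. By \eqref{free} it sends $H$ to a free module of rank $\dim V$.
If it is an equivalence, then
$$\dim H=\dim\End_H(H)=\dim\End_A(HV)=(\dim V)^2\dim A,$$
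so $V=\ku_\chi$ for some $\chi$. Conversely, if $V=\ku_\chi$, the functor is restriction
along the isomorphism $l_\chi$, so it is an equivalence.

It remains to see when $\eta$ exists for $V=\ku_\chi$. Both $XV$ and $VX$ are the vector
space $X$, with $A$ acting through $l_\chi$ and $r_\chi$ respectively. A natural linear
automorphism $\eta_X$ of $X$ is the action of the unit $u=\eta_H(1)$ of $H$. Condition
\eqref{eta} says that $\Delta(u)=u\ot u$, and $A$-linearity says that
$u\,l_\chi=r_\chi\,u$. Now apply (a) with $g=u^{-1}$.
\end{proof}

\begin{thm}\label{main}
For biGalois objects $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item[(1)] $A\sim B$.
\item[(2)] $\Comod(H)^{\F_A}\simeq\Comod(H)^{\F_B}$ as $\Comod(H)$-bimodule categories.
\item[(3)] ${}_A\M\simeq{}_B\M$ as $\Rep(H)$-bimodule categories.
\item[(4)] There is a pseudo-natural isomorphism $\F_A\to\F_B$.
\end{enumerate}
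\end{thm}

\begin{proof}
$(1)\Leftrightarrow(3)$. Since $A^g\bx\ov B=(A\bx\ov B)^g$, condition (1) means that
$A\bx\ov B\sim H$. By Corollary \ref{hom}, condition (3) means that
$\phi([A\bx\ov B])=1$. These agree by Proposition \ref{kernel}.

$(2)\Leftrightarrow(4)$. This is Lemma \ref{unit}, since $Y\mapsto YV$ is an
autoequivalence of $\Comod(H)$ exactly when $\dim V=1$, that is, when $V$ is invertible.

$(1)\Leftrightarrow(4)$. The one-dimensional comodules are the $\ku_g$, $g\in G(H)$. A
linear map $\F_A(X)\ku_g\to\ku_g\F_B(X)$ is colinear exactly when it is colinear as a
map $\F_{A^g}(X)\to\F_B(X)$, and \eqref{pseudo} then says that $\eta$ is monoidal. So we
need to know that $\F_{A^g}\cong\F_B$ as tensor functors if and only if $A^g\cong B$.
This is \cite[Corollary 5.7]{S1}; here is the argument.

An isomorphism $f:A^g\to B$ gives $\eta_X=f\bx1_X$. Conversely, given $\eta$, the map
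$\eta_H$ is a left colinear bijection $f:A^g\to B$. The coaction $X\to H\ot X$ embeds
$X$ in a direct sum of copies of $H$, and $A\bx-$ turns it into the inclusion
$A\bx X\subseteq A\ot X$. By naturality, $\eta_X$ is therefore the restriction of
$f\ot1_X$. For $X=H$ this says that $f$ is right colinear. Monoidality at $X=Y=H$ reads
$$f(a_{(0)}b_{(0)})\ot a_{(1)}\ot b_{(1)}=f(a_{(0)})f(b_{(0)})\ot a_{(1)}\ot b_{(1)}.$$
Applying counits, we find that $f$ is an algebra isomorphism.
\end{proof}

Corollary \ref{hom} and Proposition \ref{kernel}(b) together give the following.

\begin{cor}\label{seq}
The sequence of groups
$1\to\Inn(H)\to\BiGal(H)\xrightarrow{\phi}\BrPic(\Rep(H))$ is exact.\qed
\end{cor}

\begin{cor}\label{inj}
The map $\phi$ is injective if and only if for every $g\in G(H)$ there is an algebra map
$\chi:H\to\ku$ such that $\chi(h_{(1)})h_{(2)}=g^{-1}h_{(1)}\chi(h_{(2)})g$ for all
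$h\in H$. This holds when $H^*$ is quasitriangular.
\end{cor}

\begin{proof}
The kernel consists of the classes of the objects $H^g$, so Proposition \ref{kernel}(a)
gives the criterion. A coquasitriangular form $R$ satisfies
$R(g,h_{(1)})\,gh_{(2)}=h_{(1)}g\,R(g,h_{(2)})$, so we may take $\chi=R(g,-)$.
\end{proof}

\section{Bimodule categories over the Taft algebras}

Let $q$ be a primitive $n$-th root of unity, $n\ge2$. The Taft algebra $T_q$ is
generated by a group-like element $g$ and an element $x$, with $g^n=1$, $x^n=0$,
$gx=qxg$ and $\Delta(x)=x\ot1+g\ot x$. For the group-like element $g^i$, the character
$\chi(g)=q^{-i}$, $\chi(x)=0$ satisfies the condition of Corollary \ref{inj}, as one
checks on $g$ and $x$. Thus $\BiGal(T_q)$, which is $\ku^\times\ltimes\ku^+$ by
\cite{S2}, embeds in $\BrPic(\Rep(T_q))$. We now reprove the classification
\cite[Theorem 5.17]{FMM}.

\subsection{Five families of comodule algebras}

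Put $K=T_q\ot T_q^{\cop}$ and $G=G(K)=\langle g\rangle\times\langle g\rangle$. Write $x$
for $x\ot1$, and set
$$y=1\ot xg^{-1},\qquad s=(g,1),\qquad t=(1,g^{-1}),\qquad d=st^{-1}=(g,g).$$
For $f=(g^i,g^j)$ put $\theta_1(f)=q^i$ and $\theta_2(f)=q^j$. Then $x^n=y^n=0$,
$xy=yx$, $fx=\theta_1(f)xf$ and $fy=\theta_2(f)yf$. The coproduct is given by
$\Delta(x)=x\ot1+s\ot x$ and $\Delta(y)=y\ot1+t\ot y$.

Let $F\subseteq G$ be a subgroup and $\psi\in Z^2(F,\ku^\times)$. The first family
consists of the twisted group algebras $\ku_\psi F$, with basis $\{e_f\}$ and coaction
$\lambda(e_f)=f\ot e_f$. The others are obtained by adjoining generators to $\ku_\psi F$.
\begin{itemize}
\item $\K_{01}(a,F,\psi)$ has a generator $z$ with $z^n=a$, $e_fz=\theta_1(f)ze_f$ and
$\lambda(z)=x\ot1+s\ot z$.
\item $\K_{10}(b,F,\psi)$ has a generator $u$ with $u^n=b$, $e_fu=\theta_2(f)ue_f$ and
$\lambda(u)=y\ot1+t\ot u$.
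\item $\K_{11}(a,b,\xi,F,\psi)$ has both $z$ and $u$, with the further relation
$zu-uz=\xi e_{st}$. The right side is $0$ if $st\notin F$.
\item $\LL(\xi,\mu,F,\psi)$ has a generator $w$ with $w^n=\mu$, $e_fw=\theta_1(f)we_f$ and
$$\lambda(w)=\xi x\ot1+s\ot w+yd\ot e_d.$$
Here $\xi\ne0$, $d\in F$, and $\psi$ is \emph{compatible}:
$\theta_1(f)\psi(d,f)=\theta_2(f)\psi(f,d)$ for all $f\in F$.
\end{itemize}
The parameters $a,b,\xi,\mu$ are scalars. The last condition is that of
\cite[Definition 5.12]{FMM}, written in terms of $F$ alone.

\subsection{The classification}

\begin{lma}\label{taylor}
Every left $K$-comodule has a $G$-grading and commuting operators
$\partial_x,\partial_y$, of degrees $s^{-1},t^{-1}$, with $\partial_x^n=\partial_y^n=0$,
such that for $v$ of degree $f$
\begin{equation}\label{tay}
\lambda(v)=\sum_{0\le i,j<n}x^{(i)}y^{(j)}s^{-i}t^{-j}f\ot\partial_x^i\partial_y^jv.
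\end{equation}
Here $x^{(i)}=x^i/(i)_q!$ and $y^{(j)}=y^j/(j)_{q^{-1}}!$.
\end{lma}

\begin{proof}
Write $\lambda(v)=\sum x^{(i)}y^{(j)}f\ot P_{i,j,f}(v)$, and put $P_{i,j,f}=0$ if
$i\ge n$ or $j\ge n$. By the $q$-binomial formula,
$$\Delta(x^{(i)}y^{(j)}f)
=\sum_{k,l}x^{(k)}y^{(l)}s^{i-k}t^{j-l}f\ot x^{(i-k)}y^{(j-l)}f.$$
So the comodule axioms say that
$P_{i,j,f}P_{k,l,h}=\delta_{h,\,s^it^jf}P_{i+k,j+l,f}$ and $\sum_fP_{0,0,f}=1$. Take the
grading with projections $P_{0,0,f}$, and put $\partial_x=\sum_fP_{1,0,f}$,
$\partial_y=\sum_fP_{0,1,f}$.
\end{proof}

\begin{thm}\label{taft}
Every exact indecomposable $\Rep(T_q)$-bimodule category is equivalent to ${}_A\M$ for
an algebra $A$ in one of the five families above.
\end{thm}

\begin{proof}
Such a category is an exact indecomposable $\Rep(K)$-module category. By
\cite[Theorem 3.3]{AM}, it is equivalent to ${}_A\M$ for a finite-dimensional left
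$K$-comodule algebra $A$ with coinvariants $\ku$ and with no costable right ideals other
than $0$ and $A$.

By \eqref{tay}, $A_0=\ker\partial_x\cap\ker\partial_y$ is spanned by the elements $v$
with $\lambda(v)=f\ot v$ for some $f\in G$. If such a $v$ is nonzero, then $vA$ is a
nonzero costable right ideal, so $v$ is invertible. As the coinvariants are $\ku$, it
follows that $A_0=\ku_\psi F$ for some $F$ and $\psi$. Since $\lambda$ is multiplicative,
multiplication by $e_f$ on either side has degree $f$. On the right it commutes with
$\partial_x$ and $\partial_y$, and on the left
$$\partial_x(e_fv)=\theta_1(f)e_f\partial_xv,\qquad
\partial_y(e_fv)=\theta_2(f)e_f\partial_yv.$$

\begin{claim}\label{gen}
Let $E$ be $A$ or $\ker\partial_y$, and suppose that $E\cap\ker\partial_x=A_0\ne E$.
Then there is $z\in E$ of degree $s$ with $\partial_xz=1$ and $e_fz=\theta_1(f)ze_f$ for
all $f\in F$. The same holds with $(x,s,\theta_1)$ and $(y,t,\theta_2)$ interchanged.
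\end{claim}

Indeed, $\partial_x$ is nilpotent and nonzero on the graded space $E$, so there is a
homogeneous $v\in E$ with $\partial_xv\ne0=\partial_x^2v$. Then $\partial_xv$ is a
multiple of some $e_f$, and $z'=v(\partial_xv)^{-1}\in E$ has degree $s$ and satisfies
$\partial_xz'=1$. The average $z=|F|^{-1}\sum_f\theta_1(f)^{-1}e_fz'e_f^{-1}$ proves the
claim.

Assume $A\ne A_0$. An operator $\partial$ on a space $E$ with $\partial^n=0$ satisfies
$\dim E\le n\dim\ker\partial$. We use this bound, Claim \ref{gen} and \eqref{tay} in
three cases.
\begin{enumerate}
\item Both kernels differ from $A_0$. Then $\dim A\le n^2|F|$. We get
$z\in\ker\partial_y$ and $u\in\ker\partial_x$ with the coactions prescribed for
$\K_{11}$.
\item $\ker\partial_x\ne A_0=\ker\partial_y$. Then $\dim A\le n|F|$, and we get
$u\in\ker\partial_x$ as in $\K_{10}$.
\item $\ker\partial_x=A_0$. Then $\dim A\le n|F|$, and we get $z\in A$ with
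$\partial_xz=1$. As $\partial_x\partial_yz=0$, the element $\partial_yz$ lies in $A_0$,
and it has degree $d$. If it is zero, $z$ is as in $\K_{01}$. Otherwise $d\in F$, and
some $w=\xi z$ has $\partial_yw=e_d$, hence the coaction prescribed for $\LL$. Applying
$\partial_y$ to $e_fw=\theta_1(f)we_f$ shows that $\psi$ is compatible.
\end{enumerate}

The remaining relations follow from the coactions. The summands of $\lambda(z)$,
$\lambda(u)$ and $\lambda(w)$, in the order written above, commute pairwise up to the
constant factors $q$, $q^{-1}$ and $q$ respectively. By the $q$-binomial formula, $z^n$,
$u^n$ and $w^n$ are coinvariant, hence scalars. In case 1 we also have
$\lambda(zu-uz)=st\ot(zu-uz)$, so $zu-uz$ is a multiple of $e_{st}$, and is zero if
$st\notin F$.

Thus $A$ receives a map of comodule algebras from an algebra on the list. That algebra
is spanned by the monomials $z^iu^je_f$, $u^je_f$, $z^ie_f$ or $w^ie_f$, as the case may
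be, with $0\le i,j<n$ and $f\in F$. These monomials are linearly independent in $A$.
Indeed, $\lambda(z^iu^je_f)$ is $x^iy^jf\ot e_f$ plus terms of lower total degree in $x$
and $y$, and $\lambda(w^ie_f)$ is $\xi^ix^if\ot e_f$ plus terms of lower degree in $x$.
By the bounds on $\dim A$ they form a basis, so the map is an isomorphism.
\end{proof}

\begin{rem}
As in \cite{FMM}, the theorem says that the list is exhaustive. Not all parameters
occur. Conjugating $zu-uz=\xi e_{st}$ by $e_f$ shows that $\xi\ne0$ forces
$\theta_1(f)\theta_2(f)\psi(st,f)=\psi(f,st)$ for all $f\in F$.
\end{rem}

\end{document}
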